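\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\ZZ{\widehat{\mathbf Z}}
\def\ff{{\mathfrak f}}
\def\bn{{\mathbf n}}
\def\bfm{{\mathbf m}}
\def\bz{{\mathbf z}}
\def\sx{{\mathsf x}}
\def\sy{{\mathsf y}}
\def\KK{{\mathcal K}}
\def\WW{{\mathcal W}}
\def\GG{{\mathcal G}}
\def\OO{{\mathcal O}}
\def\FJ{{\mathrm{FJ}}}
\def\MS{{\mathrm{MS}}}
\def\SK{{\mathrm{SK}}}
\newcommand{\mm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\diag}{diag}
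\DeclareMathOperator{\Pf}{Pf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[The quaternionic Maass Spezialschar in all weights and levels]{The quaternionic Maass Spezialschar on $\SO(4,n+2)$\\ in all weights and levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson-Leung, McGlade, Negrini, Pollack and Roy characterized the theta lifts from $\Sp(4)$ among the quaternionic cusp forms on split $\SO(8)$ of level one and even weight $\ell\geq16$ by Maass relations. We prove such a characterization for every group $\SO(4,n+2)$ of rational rank four, every weight $\ell\geq1$ and every level. For the discriminant kernel of an even lattice that splits four hyperbolic planes, we also drop cuspidality. In that case a Fourier-Jacobi coefficient maps the Spezialschar isomorphically onto a space of Jacobi forms of genus two.
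\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether a Siegel cusp form of genus two is a Saito-Kurokawa lift can be read off from its Fourier coefficients. In level one, the criterion is that the primitive coefficients depend only on the discriminant \cite{Za,EZ}. Pollack \cite{Po2} constructed a quaternionic counterpart of the Saito-Kurokawa lift, which takes Siegel cusp forms of large weight to quaternionic modular forms on orthogonal groups. Johnson-Leung, McGlade, Negrini, Pollack and Roy \cite{JMNPR} proved that on split $\SO(8)$, in level one and even weight $\ell\geq16$, its image is cut out by two families of linear relations. McGlade \cite[Theorem 1.3]{McG} then showed, under the same hypotheses, that the first family suffices.

This paper removes the restrictions on the weight, the dimension and the level. The results are as follows.

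\subsection{The Fourier-Jacobi coefficient}
Let $n\geq2$, and let $V$ be a rational quadratic space of signature $(4,n+2)$ and Witt index four. This is the general setting of \cite{JMNPR}; the condition on the Witt index is automatic if $n\geq5$. Put $G=\SO(V)$. We fix a lattice $L\subseteq V$ which is the orthogonal sum of four hyperbolic planes, with bases $\{e_i,e_i^*\}$ and $\{f_i,f_i^*\}$ for $i=1,2$, and of an even negative definite lattice $\Lambda$ of rank $n-2$. Any such $\Lambda$ is allowed. Let $L_0\subseteq V_0$ be the part orthogonal to the $e_i$ and $e_i^*$. A form on $G$ has \emph{level one} if it is fixed by the stabilizer of $L\otimes\ZZ$ acting trivially on $L^\vee/L$.

A quaternionic modular form $\varphi$ on $G$ has Fourier coefficients $a_\lambda(\varphi,g)\in\C$, where $g\in G(\A_f)$ and $\lambda=[T_1,T_2]\in V_0^2$ is nonzero. They vanish unless $\lambda$ satisfies a positivity condition $\lambda\succeq0$, recalled in Section~\ref{sec:forms}. Write $a_\varphi(\lambda)=a_\lambda(\varphi,1)$ and $S(\lambda)=\frac12((T_i,T_j))$. We treat pairs of vectors, such as $f=[f_1,f_2]$, as row vectors.

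\begin{theorem}\label{thm:FJ}
Let $\varphi$ be a quaternionic modular form of weight $\ell\geq1$ and level one. For a half-integral symmetric $2\times2$ matrix $C$ and $\mu\in(\Lambda^\vee)^2$, choose $C'\in M_2(\Z)$ with symmetric part $C$, and put $b(C,\mu)=a_\varphi(f^*+\mu+fC')$. Then
\[
\FJ_\varphi(Z,\zeta)=\sum_{C,\mu}b(C,\mu)\,e^{2\pi i(\tr(CZ)+(\mu_1,\zeta_1)+(\mu_2,\zeta_2))}
\]
lies in the space $J_{\ell,\Lambda}$ of holomorphic Jacobi forms of genus two, weight $\ell$, index $\Lambda$ and level one. It is a cusp form if $\varphi$ is.
\end{theorem}

For $\Lambda=0$, the space $J_{\ell,\Lambda}$ consists of Siegel modular forms, and the corresponding statement is obtained in \cite{JMNPR} from triality. There is no triality when $n>2$. We use instead the stabilizer of a maximal isotropic subspace, whose Levi subgroup contains $\GL(4)\supseteq\Sp(4)$.

\subsection{The Spezialschar in level one}
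Call $\lambda\in(L_0^\vee)^2$ \emph{strongly primitive} if it extends to a basis of $L_0^\vee$. Let $\mathcal M_\ell(L)$ be the space of quaternionic modular forms of weight $\ell$ and level one, not necessarily cuspidal, with the following property: for strongly primitive $\lambda\succeq0$, the number $a_\varphi(\lambda)$ depends only on $S(\lambda)$ and on $\lambda\bmod L_0^2$.

If $\ff\in J_{\ell,\Lambda}$ has coefficients $b_\ff(C,\mu)$, and $\lambda\in(L_0^\vee)^2$ has component $\mu$ in $(\Lambda^\vee)^2$, set $b_\ff[\lambda]=b_\ff(S(\lambda)-S(\mu),\mu)$.

\begin{theorem}\label{thm:levelone}
For every $\Lambda$ and every $\ell\geq1$, the map $\varphi\mapsto\FJ_\varphi$ is an isomorphism $\mathcal M_\ell(L)\to J_{\ell,\Lambda}$, under which cusp forms correspond to cusp forms. Its inverse is a theta lift $\theta^*$. If $\lambda\succeq0$ has linearly independent entries, then
\begin{equation}\label{eq:maass}
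a_{\theta^*(\ff)}(\lambda)=\sum_{\substack{r\in\SL(2,\Z)\backslash M_2(\Z)^{\det>0}\\ \lambda r^{-1}\in(L_0^\vee)^2}}\det(r)^{\ell-1}\,b_\ff[\lambda r^{-1}].
\end{equation}
\end{theorem}

Take $\Lambda=0$. By \eqref{eq:maass}, the cuspidal part of $\mathcal M_\ell(L)$ is the Spezialschar $\MS_\ell$ of \cite{JMNPR}, whose relations are understood to involve only pairs $\lambda\succeq0$. Let $\SK_\ell=\theta^*(S_\ell(\Sp(4,\Z)))$. (Our lift is linear, while that of \cite{Po2,JMNPR} is conjugate-linear. The images are the same.) Igusa's description of the ring of Siegel modular forms \cite{Ig} now gives the following.

\begin{corollary}
On split $\SO(8)$ one has $\MS_\ell=\SK_\ell\simeq S_\ell(\Sp(4,\Z))$ for every $\ell\geq1$. This space is nonzero exactly when $\ell\geq10$ is even, or $\ell\geq35$ is odd and $\ell\neq37$.
\end{corollary}

\subsection{The Spezialschar in arbitrary level}
Let $\MS_\ell(V)$ be the space of quaternionic cusp forms $\varphi$ of weight $\ell$ and any level such that
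\begin{equation}\label{eq:special}
a_\lambda(\varphi,hg)=a_\lambda(\varphi,g)\qquad\text{whenever }h\in\SO(V_0)(\A_f)\text{ and }h\lambda=\lambda,
\end{equation}
for all $g\in G(\A_f)$ and all $\lambda$ with $S(\lambda)>0$. Put
\[
k=\ell+1-n/2 .
\]
Let $\SK_\ell(V)$ be the span of the theta lifts $\theta(F,\Phi)$ of Section~\ref{sec:lift}. Here $F$ runs over the holomorphic Siegel cusp forms of genus two, weight $k$ and any level, and $\Phi$ runs over the Schwartz functions on $V(\A_f)^2$.

\begin{theorem}\label{thm:all}
For every $V$ as above and every $\ell\geq2$, one has $\MS_\ell(V)=\SK_\ell(V)$. For $\ell=1$, the space $\MS_1(V)$ consists of the cuspidal elements of $\SK_1(V)$.
\end{theorem}

We do not know whether Theorem~\ref{thm:all} extends to non-cuspidal forms of arbitrary level.

Both theorems have predecessors for lifts from $\SL(2)$ and its double cover. Theorem~\ref{thm:levelone} is modeled on the description of the Maass space on $\mathrm O(2,m)$ by Jacobi forms \cite{EZ,Gr,Su}. Condition \eqref{eq:special} is the analogue of Piatetski-Shapiro's notion of a special form \cite{PS}; see also \cite{PSS}, where the proof uses Rankin-Selberg integrals. Our archimedean test function and the unfolding of the theta integral are taken from \cite{Po2}. There the lift is shown to be quaternionic by means of Poincar\'e series, which requires large weight. We argue in the Fock model instead, in the manner of Kudla and Millson \cite{KM}. The non-vanishing theorem for primitive coefficients that we need follows a strategy of Zagier \cite{Za}, carried out in \cite{McG} for level one forms in type $D_4$.

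Sections~\ref{sec:prelim} and~\ref{sec:forms} fix notation and recall the relevant modular forms. Section~\ref{sec:lift} constructs the lift. Section~\ref{sec:FJ} proves Theorem~\ref{thm:FJ}, and Section~\ref{sec:prim} treats primitive coefficients. Theorems~\ref{thm:levelone} and~\ref{thm:all} are proved in Section~\ref{sec:MS}. Two Bessel integrals are evaluated in Appendix~\ref{sec:bessel}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The quadratic space}
The quadratic form on $V$ is $q(v)=\frac12(v,v)$, and $(e_i,e_i^*)=(f_i,f_i^*)=1$. The vectors $e_1,e_2,f_1,f_2$ are those called $b_1,b_2,b_4,b_3$ in \cite{JMNPR}. They span an isotropic subspace $X$. A pair of vectors is \emph{independent} if its entries are linearly independent.

Each $\lambda=[T_1,T_2]\in V_0^2$ can be written uniquely as
\[
\lambda=f^*A+\mu+fC,\qquad A,C\in M_2(\Q),\quad\mu\in\Lambda(\Q)^2 .
\]
We put $A(\lambda)=A=((T_j,f_i))_{i,j}$ and $\lambda_+=A+C$, and use the same notation over other rings. The pair is \emph{standard} if $A=1$, and it is then denoted $\lambda(C,\mu)$. One has $S(\lambda(C,\mu))=\frac12(C+C^t)+S(\mu)$.

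\subsection{Parabolic subgroups}
The Lie algebra of $G$ is $\wedge^2V$, acting by $(v\wedge w)x=(w,x)v-(v,x)w$. Let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty(t)=e^{2\pi it}$. We use three parabolic subgroups.

The stabilizer of $\Q e_1$ has unipotent radical $N_Q=\exp(e_1\wedge V')$, where $V'=\{e_1,e_1^*\}^\perp$. A vector $y\in V'$ gives the character $\exp(e_1\wedge v)\mapsto\psi((y,v))$ of $N_Q(\A)$.

The stabilizer $P=M_PN_P$ of $\Span\{e_1,e_2\}$ has $M_P=\GL(2)\times\SO(V_0)$, where $a\in\GL(2)$ sends $e$ to $ea$. A pair $\lambda\in V_0^2$ gives the character
\[
\varepsilon_\lambda(\exp(e_1\wedge v_1+e_2\wedge v_2+t\,e_1\wedge e_2))=\psi((T_1,v_1)+(T_2,v_2))
\]
of $N_P(\A)$. The corresponding Fourier coefficient of an automorphic form $\varphi$ is written $\varphi_\lambda$.

Let $N_X$ be the unipotent radical of the stabilizer of $X$, and put $R=\GL(X)N_X$ and $Z_X=\exp(\wedge^2X)$. Note that $R\supseteq\GL(2)N_P$. An alternating form $B$ on $X$ gives the character $\chi_B(\exp(x\wedge x'))=\psi(B(x,x'))$ of $Z_X(\A)$, and a Fourier coefficient $\varphi_B$. Let $B_0$ be the form for which $e_1,e_2,f_1,f_2$ is a symplectic basis, with $B_0(e_i,f_j)=\delta_{ij}$. The stabilizer of $B_0$ in $R$ is the Jacobi group $J=\Sp(4)\ltimes N_X$.

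Put $\bz(s)=\exp(s\,f_1\wedge f_2)\in\SO(V_0)$ and $\epsilon=\mm01{-1}0$. Then
\begin{equation}\label{eq:shear}
\bz(s)^{-1}(f^*A+\mu+fC)=f^*A+\mu+f(C-s\epsilon A).
\end{equation}
The group $Z_X$ is the product of $Z_X\cap N_P$ and the image of $\bz$. Hence, if $B(e_1,e_2)=B(f_1,f_2)=0$,
\begin{equation}\label{eq:phiB}
\varphi_B(g)=\int_{\Q\backslash\A}\ \sum_{\lambda:\,(T_i,f_j)=B(e_i,f_j)}\varphi_\lambda(\bz(s)g)\,ds .
\end{equation}

\subsection{Compact subgroups}
Let $K_p\subseteq G(\Q_p)$ consist of the elements that preserve $L\otimes\Z_p$ and act trivially on its discriminant group. Put $K_f=\prod_pK_p$. For a finite set of primes $\Sigma$, put $K^\Sigma=\prod_{p\notin\Sigma}K_p$ and $\Q_\Sigma=\prod_{p\in\Sigma}\Q_p$.

Let $V^+\subseteq V(\R)$ be spanned by $\hat e_i=e_i+e_i^*$ and $\hat f_i=f_i+f_i^*$, and let $V^-$ be its orthogonal complement. Write $\|v\|^2$ for the associated majorant of $(v,v)$, and put $K^0=\SO(V^+)\times\SO(V^-)$. One of the two simple factors of $\wedge^2V^+\otimes\C$ is identified in \cite[\S3.4]{JMNPR} with $\Sym^2(\C\sx+\C\sy)$. In our notation,
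\begin{equation}\label{eq:xy}
\begin{gathered}
\sx^2=-\tfrac14(\hat e_1-i\hat e_2)\wedge(\hat f_2-i\hat f_1),\qquad
\sy^2=-\tfrac14(\hat e_1+i\hat e_2)\wedge(\hat f_2+i\hat f_1),\\
2\sx\sy=\tfrac i2(\hat e_1\wedge\hat e_2+\hat f_2\wedge\hat f_1).
\end{gathered}
\end{equation}
Thus $K^0$ acts on $\mathbf V_\ell=\Sym^{2\ell}(\C\sx+\C\sy)$. Let $\mathrm{pr}\colon\wedge^2V(\R)\to\mathbf V_1$ be the orthogonal projection.

\begin{lemma}\label{lem:dense}
An automorphic form on $G$ that vanishes on $\GL(4,\ZZ)G(\R)^0$ is zero. Here $\GL(4)=\GL(X)$.
\end{lemma}
\begin{proof}
The spinor norm on $\GL(X)$ is the determinant, and $\A_f^\times=\Q_{>0}\ZZ^\times$. By strong approximation for the spin group, $(G(\Q)\cap G(\R)^0)\GL(4,\ZZ)$ is therefore dense in $G(\A_f)$. Moreover, $G(\Q)$ meets both components of $G(\R)$.
\end{proof}

\section{Holomorphic and quaternionic modular forms}\label{sec:forms}

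\subsection{Siegel and Jacobi forms}
Let $H=\Sp(4)$, with elements $\bn(b)=\mm1b01$ and $\bfm(a)=\mm a00{a^{-t}}$, and let $N=\{\bn(b)\}$. A tilde denotes the inverse image in the metaplectic double cover. Let $\mathcal H_k$ be the space of automorphic forms on $\widetilde H(\A)$ attached to holomorphic Siegel modular forms of weight $k$ and any level. The Fourier coefficients of $F\in\mathcal H_k$ along $N$ have the shape
\[
F_T(h\,\bfm(a))=c_T(F,h)\det(a)^ke^{-2\pi\tr(Taa^t)},\qquad h\in\widetilde H(\A_f),\quad a\in\GL(2,\R)^0 .
\]
They vanish unless $T\geq0$, and $F$ is cuspidal if and only if they vanish for all singular $T$. Put $c_T(F)=c_T(F,1)$.

For a rational quadratic space $U$, let $\omega_U$ be the Weil representation of $\SO(U)(\A)\times\widetilde H(\A)$ on $\mathcal S(U(\A)^2)$ attached to $\psi^{-1}$. Thus $\SO(U)$ acts linearly, $\bn(b)$ acts by multiplication by $\psi(-\tr(bS(x)))$, and $\bfm(a)$ sends $\Phi(x)$ to $|\det a|^{\dim U/2}\Phi(xa)$ times the usual Weil factor.

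For $\nu\in\Lambda(\R)^2$, put $u_e(\nu)=\exp(e_1\wedge\nu_1+e_2\wedge\nu_2)$, and define $u_f(\nu)$ likewise. Each element of $J(\R)$ can be written
\begin{equation}\label{eq:coords}
g=z\,u_e(\nu')\,\bn(b)\,u_f(\nu)\,\bfm(a)\,\kappa,\qquad z\in Z_X(\R),\ a\in\GL(2,\R)^0,\ \kappa\in\mathrm U(2).
\end{equation}
Let $\ff(Z,\zeta)$ be holomorphic for $Z$ in the Siegel upper half space and $\zeta\in\Lambda(\C)^2$. With $Y=aa^t$ and $j$ the usual factor of automorphy, set
\[
\tilde\ff(g)=\chi_{B_0}(z)\,j(\kappa,i)^{-\ell}\det(a)^\ell e^{2\pi\tr(S(\nu)Y)}\,\ff(b+iY,\nu'-i\nu Y).
\]
Then $\ff$ is a \emph{Jacobi form} of weight $\ell$ and index $\Lambda$ if $\tilde\ff$ is left invariant under a congruence subgroup of $J(\Q)$. It has level one if this subgroup can be taken to be $J(\Q)\cap K_f$. This is the usual notion \cite{Zi} for the positive definite index $-q|_\Lambda$.

We use the theta decomposition \cite{Zi,Ik} in the following form. For a Jacobi form $\ff$ there are finitely many $F_\gamma\in\mathcal H_k$ and $\Phi_\gamma\in\mathcal S(\Lambda(\A_f)^2)$ with
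\begin{equation}\label{eq:thetadec}
b_\ff(C,\mu)=\sum_\gamma c_{C+S(\mu)}(F_\gamma)\,\Phi_\gamma(\mu),
\end{equation}
and the $F_\gamma$ can be taken cuspidal if $\ff$ is. In level one, one can let $\gamma$ run over $(\Lambda^\vee/\Lambda)^2$, with $\Phi_\gamma$ the characteristic function of $\gamma+(\Lambda\otimes\ZZ)^2$. The tensor $\sum F_\gamma\otimes\Phi_\gamma$ is then fixed by $\widetilde H(\ZZ)$. In particular, $b_\ff[\lambda]$ depends only on $S(\lambda)$ and $\lambda\bmod L_0^2$.

\begin{lemma}\label{lem:wtone}
One has $J_{1,\Lambda}=0$.
\end{lemma}
\begin{proof}
Let $\ff\in J_{1,\Lambda}$. Each Fourier coefficient of $\ff$ with respect to $(Z_{22},\zeta_2)$ is a Jacobi form of weight one for $\SL(2,\Z)$, with elliptic variables $(Z_{12},\zeta_1)$ and an integral semi-definite index. Its restriction to the line through a vector of $\Z\oplus\Lambda$ is a classical Jacobi form of weight one and some index $m\geq0$. It vanishes by Skoruppa's theorem that $J_{1,m}=0$ \cite[Theorem 5.7]{EZ}. Hence $\ff=0$.
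\end{proof}

\subsection{Quaternionic modular forms}
Let $\mathfrak p=V^+\wedge V^-$. A \emph{quaternionic modular form} of weight $\ell\geq1$ is a $\mathbf V_\ell$-valued automorphic form $\varphi$ on $G$ with $\varphi(g\kappa)=\kappa^{-1}\varphi(g)$ for $\kappa\in K^0$ and $D_\ell\varphi=0$ \cite[\S4.2]{JMNPR}. The last condition says that the $\SO(V^+)$-type $\Sym^{2\ell-1}\boxtimes\,\C^2$ does not occur in the span of the $\mathfrak p$-derivatives of the components of $\varphi$.

Put $\eta=(1,i)^t$ and $\beta(\lambda)=-\bar\eta^t\lambda_+\eta$. If $M=\lambda_+$, then
\begin{equation}\label{eq:beta}
\beta(\lambda)=-\tr M-i(M_{12}-M_{21}),\qquad|\beta(\lambda)|^2=\tr(M^tM)+2\det M .
\end{equation}
Write $\lambda\succeq0$ if $\beta(h^{-1}\lambda a)\neq0$ for all $(a,h)\in M_P(\R)^0$, and $\lambda\succ0$ if in addition $S(\lambda)>0$. Let $K_v$ be the standard $K$-Bessel function, and put $\KK_v(z)=(z/|z|)^vK_v(|z|)$. For $\lambda\succeq0$, define $\WW_\lambda$ on $G(\R)^0=N_P(\R)M_P(\R)^0K^0$ by
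\begin{equation}\label{eq:W}
\WW_\lambda(u\,(a,h)\,\kappa)=\varepsilon_\lambda(u)\det(a)^{\ell+1}\,\kappa^{-1}\sum_{|v|\leq\ell}\KK_v\big(2\pi\beta(h^{-1}\lambda a)\big)\frac{\sx^{\ell+v}\sy^{\ell-v}}{(\ell+v)!(\ell-v)!}.
\end{equation}

\begin{theorem}[Pollack \cite{Po1}; see {\cite[\S\S4.3--4.4]{JMNPR}}]\label{thm:expansion}
Let $\varphi$ be a quaternionic modular form of weight $\ell$, and let $\lambda\neq0$. If $\lambda\succeq0$, there is a locally constant function $a_\lambda(\varphi,\cdot)$ on $G(\A_f)$ with
\[
\varphi_\lambda(g_fg_\infty)=a_\lambda(\varphi,g_f)\WW_\lambda(g_\infty)\qquad(g_\infty\in G(\R)^0).
\]
Otherwise $\varphi_\lambda$ vanishes on $G(\A_f)G(\R)^0$, and we put $a_\lambda(\varphi,\cdot)=0$. If $\varphi$ is cuspidal, then $a_\lambda(\varphi,\cdot)=0$ unless $\lambda\succ0$.
\end{theorem}

\begin{lemma}\label{lem:pos}
\begin{enumerate}
\item An independent pair satisfies $\lambda\succeq0$ if and only if $S(\lambda)\geq0$ and $\det\lambda_+>0$. For a standard pair, the first condition implies the second.
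\item If $\lambda,\lambda'\succ0$ and $S(\lambda)=S(\lambda')$, then $\lambda'=\gamma\lambda$ for some $\gamma\in\SO(V_0)(\Q)\cap\SO(V_0)(\R)^0$, and $a_{\lambda'}(\varphi,\gamma g)=a_\lambda(\varphi,g)$. If $\varphi$ satisfies \eqref{eq:special}, then $a_{\lambda'}(\varphi,hg)=a_\lambda(\varphi,g)$ for every $h\in\SO(V_0)(\A_f)$ with $h\lambda=\lambda'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider $D(h)=\det(h^{-1}\lambda)_+$ on $\SO(V_0)(\R)^0$. If $D>0$ everywhere, then $\lambda\succeq0$ by \eqref{eq:beta}. If $D(h)<0$, then $(h^{-1}\lambda a)_+=\diag(1,-1)$ for some $a\in\GL(2,\R)^0$, so $\lambda\not\succeq0$.

If $S(\lambda)\geq0$, the span of $h^{-1}\lambda$ meets $V^-$ trivially, so $D$ has no zero and its sign is constant. Otherwise we may assume $q(T_2)<0$. Choose an orthonormal positive pair $p_1,p_2\in T_2^\perp$, oriented like $\hat f_1,\hat f_2$, with $(T_1,p_1)\neq0$. Tilting $p_2$ toward $\pm T_2$ shows that $D$ takes both signs.

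For a standard pair with $S(\lambda)\geq0$, the symmetric part of $C$ is positive semi-definite, so $\det(1+C)>0$.

(2) Witt's theorem gives $\gamma\in\mathrm O(V_0)(\Q)$, and a reflection fixing $\lambda$ lets us assume $\det\gamma=1$. As $\det\lambda_+$ and $\det\lambda'_+$ have the same sign, $\gamma$ lies in the identity component. We have $\varphi_{\gamma\lambda}(\gamma g)=\varphi_\lambda(g)$ and $\WW_{\gamma\lambda}(\gamma g_\infty)=\WW_\lambda(g_\infty)$, which gives the first identity. For the second, apply \eqref{eq:special} to $\gamma^{-1}h$.
\end{proof}

\section{The quaternionic Saito-Kurokawa lifting}\label{sec:lift}

Write $\omega=\omega_V$. Following \cite{Po2}, put
\[
\Phi_\infty(x)=\mathrm{pr}(x_1\wedge x_2)^\ell\,e^{-\pi(\|x_1\|^2+\|x_2\|^2)}\in\mathbf V_\ell .
\]
For $F\in\mathcal H_k$ and $\Phi\in\mathcal S(V(\A_f)^2)$, define
\begin{equation}\label{eq:lift}
\theta(F,\Phi)(g)=\int_{H(\Q)\backslash H(\A)}F(h)\sum_{x\in V^2}\omega(g,h)(\Phi\otimes\Phi_\infty)(x)\,dh .
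\end{equation}
The integrand descends to $H(\A)$, because $2k\equiv\dim V\pmod 2$. \emph{When $\ell=1$, we assume throughout this section that $F$ is cuspidal.}

\subsection{The Fock model}
We recall some standard facts; see \cite{KV} and \cite[\S7]{KM}. Let $U=U^+\oplus U^-$ be a real quadratic space of signature $(r,r')$. The polynomial multiples of the Gaussian on $U^2$ form a space $\mathcal P(U)$, which is identified with the polynomials in $z\in(U^+)^2$ and $w\in(U^-)^2$. The identification has the following properties.
\begin{itemize}
\item[(F1)] It is equivariant for $\mathrm O(U^+)\times\mathrm O(U^-)$. A polynomial that is homogeneous and harmonic in each of $z$ and $w$ corresponds to a constant multiple of the same polynomial times the Gaussian.
\item[(F2)] Up to a twist, $\widetilde{\mathrm U}(2)$ acts through $\GL(2,\C)$, naturally on polynomials in $z$ and contragrediently on polynomials in $w$. The type $\det^m$ has weight $-m-(r-r')/2$.
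\item[(F3)] The three lowering operators of $\mathfrak{sp}_4$, which annihilate holomorphic forms, act by $c_1(z_i,z_j)+c_2\Delta_{ij}$. Here $c_1\neq0$, and $\Delta_{ij}$ is the Laplacian pairing $w_i$ with $w_j$.
\item[(F4)] For $u^\pm\in U^\pm$, the element $u^+\wedge u^-$ acts on polynomials in $z$ alone as multiplication by a constant multiple of $\sum_j(u^+,z_j)(u^-,w_j)$.
\item[(F5)] The pluriharmonic polynomials generate $\C[z]$ as a module over $\C[(z_i,z_j)]$. If $r=4$, they form the sum over $m_1\geq m_2\geq0$ of the products of the $\mathrm O(4)$-type and the $\GL(2)$-type of highest weight $(m_1,m_2)$, placed in degree $m_1+m_2$. If $r=3$, only $\GL(2)$-types with $m_2\leq1$ occur.
\end{itemize}
The components of $\Phi_\infty$ are pluriharmonic of type $(\ell,\ell)$. Thus $\Phi_\infty$ has weight $-k$.

\begin{proposition}\label{prop:quat}
The integral \eqref{eq:lift} converges absolutely, and $\theta(F,\Phi)$ is a quaternionic modular form of weight $\ell$.
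\end{proposition}
\begin{proof}
Let $\mathcal P_0\subseteq\mathcal P(V(\R))$ consist of the functions all of whose $\widetilde{\mathrm U}(2)$-translates vanish on dependent pairs. By the Iwasawa decomposition, all their $\widetilde H(\R)$-translates do so. Hence $\mathcal P_0$ is stable under the Lie algebras of $G$ and $H$. It contains the components of $\Phi_\infty$.

Let $\Psi\in\mathcal P_0$. Only pairs with $x_1\neq0$ and $x_2\neq0$ contribute to the theta kernel of $\Phi\otimes\Psi$. On a Siegel set, with torus coordinate $\bfm(\diag(t_1,t_2))$ and $t_1\gg t_2\gg1$, the kernel is therefore $O(t_1^{-m})$ for every $m$. The implied constant grows at most polynomially in $g_\infty$. So the integral $\Theta(\Psi)$, obtained from \eqref{eq:lift} by putting $\Psi$ in place of $\Phi_\infty$, is smooth and of moderate growth, and we may integrate by parts in $h$. If $F$ is cuspidal, the same holds for all $\Psi\in\mathcal P(V(\R))$.

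The $\mathrm O(V)$-invariants in $U(\mathfrak g)$ act on $\omega$ through the center of $U(\mathfrak{sp}_4)$ \cite{Pr}, so $\theta(F,\Phi)$ is $Z(\mathfrak g)$-finite. Equivariance under $K^0$ is clear.

It remains to check that $\Theta$ kills the component $\Psi$ of type $\tau=\Sym^{2\ell-1}\boxtimes\,\C^2$ of any $\mathfrak p$-derivative of a component of $\Phi_\infty$. By (F4), $\Psi$ has degree $2\ell+1$ in $z$ and is linear in $w$. The type $\tau$ has highest weight $(\ell,\pm(\ell-1))$. So by (F5),
\[
\Psi=\sum_{i\leq j}(z_i,z_j)\Psi_{ij},
\]
where each $\Psi_{ij}$ is pluriharmonic of type $(\ell,\ell-1)$ in $z$ and linear in $w$. Since $\Delta_{ij}\Psi_{ij}=0$, (F3) expresses $\Psi$ as a sum of lowering operators applied to the $\Psi_{ij}$. If $\ell\geq2$, polynomials of $\GL(2)$-type $(\ell,\ell-1)$ vanish on dependent pairs, so $\Psi_{ij}\in\mathcal P_0$ by (F1) and (F2). If $\ell=1$, then $F$ is cuspidal. In both cases we can move the lowering operators onto $F$, and $\Theta(\Psi)=0$.
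\end{proof}

\subsection{Fourier coefficients of the lift}
For a Schwartz function $\Phi$ on $V^2$, over $\A$, $\A_f$ or $\R$, define
\[
\widehat\Phi(c,d;y)=\int_{M_2}\Phi(e\alpha+y-e^*c)\,\psi(\tr(\alpha^td))\,d\alpha,\qquad c,d\in M_2,\quad y\in V_0^2 .
\]
View $w=(c,d)$ as a $2\times4$ matrix. This is the usual mixed model \cite{Ra,Po2}, in which
\begin{equation}\label{eq:mixed}
\widehat{\omega(h)\Phi}(w;\cdot)=\omega_{V_0}(h)\widehat\Phi(wh;\cdot),\qquad
\widehat{\omega(u)\Phi}(0,d;y)=\varepsilon_{yd^t}(u)\,\widehat\Phi(0,d;y)
\end{equation}
for $h\in\widetilde H$ and $u\in N_P$. The center of $N_P$ acts at $w$ by the character attached to the symplectic product of the two rows of $w$. Put $w_0=(0,1_2)$.

\begin{proposition}\label{prop:FC}
There is a constant $c_0\neq0$, depending only on $\ell$, $V$ and the measures, such that for every independent $\lambda\succeq0$ and every $g\in G(\A_f)$,
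\begin{equation}\label{eq:FC}
a_\lambda(\theta(F,\Phi),g)=c_0\int_{N(\A_f)\backslash H(\A_f)}c_{S(\lambda)}(F,h)\,\widehat{\omega(g,h)\Phi}(w_0;\lambda)\,dh .
\end{equation}
In particular, $\theta(F,\Phi)$ satisfies \eqref{eq:special}.
\end{proposition}
\begin{proof}
By Poisson summation, the theta kernel is a sum over rational $(w,y)$. Integration over the center of $N_P$ retains the $w$ with orthogonal rows. Each of these is an $H(\Q)$-translate of some $(0,d)$. By \eqref{eq:mixed}, a singular $d$ gives only characters attached to dependent pairs. The remaining $w$ form the orbit of $w_0$, whose stabilizer is $N(\Q)$. Unfolding gives
\[
\theta(F,\Phi)_\lambda(g)=\int_{N(\A)\backslash H(\A)}F_{S(\lambda)}(h)\,\big(\omega(g,h)(\Phi\otimes\Phi_\infty)\big)^{\wedge}(w_0;\lambda)\,dh .
\]
The unfolding is legitimate. Indeed, $F$ has moderate growth, and at $h=\bfm(a)$ the second factor is a power of $|\det a|$ times a Schwartz function of $(a^{-t},\lambda a)$. As $\lambda$ is independent, this decays rapidly in both $a$ and $a^{-1}$.

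Thus $\theta(F,\Phi)_\lambda(g)$ is the integral in \eqref{eq:FC} multiplied by
\[
I(\lambda)=\int_{\GL(2,\R)^0}\det(a)^{\ell-1}e^{-2\pi\tr S(\lambda a)}\,\widehat\Phi_\infty(0,a^{-t};\lambda a)\,d^\times a .
\]
The exponent is $k-3+(n+2)/2=\ell-1$. By Proposition~\ref{prop:quat} and Theorem~\ref{thm:expansion}, it suffices to compare the coefficients of $\sx^{2\ell}$ in $I(\lambda)$ and in $\WW_\lambda(1)$.

By \eqref{eq:xy}, the coefficient of $\sx^2$ in $\mathrm{pr}(x_1\wedge x_2)$, for $x=e\alpha+y$, is a nonzero multiple of the determinant with rows $\eta^t\alpha$ and $\bar\eta^ty_+$. Its $\ell$-th power is harmonic in $\alpha$, because $\eta^t\eta=0$. By Hecke's identity, the Fourier transform replaces $\alpha$ by $d$, up to the factor $i^\ell$.

Now put $Y=aa^t$ and $z=\bar\eta^t\lambda_+$. The determinant with rows $\eta^ta^{-t}$ and $za$ equals $-i\det(a)^{-1}zY\eta$. Also $2\tr S(\lambda a)+\|\lambda a\|^2=zY\bar z^t$. So, up to a nonzero constant, the coefficient of $\sx^{2\ell}$ in $I(\lambda)$ is
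\[
\int_{Y>0}(zY\eta)^\ell\exp\big(-\pi zY\bar z^t-\pi\tr Y^{-1}\big)\det(Y)^{-2}\,dY .
\]
By Lemmas~\ref{lem:pos} and~\ref{lem:herz}, this is $2(-2)^\ell\KK_\ell(2\pi\beta(\lambda))$. Comparison with \eqref{eq:W} proves \eqref{eq:FC}. The last assertion holds because $\SO(V_0)$ acts linearly in the variable $y$.
\end{proof}

Give $H(\ZZ)$ and $N(\ZZ)$ volume one. For $\ff\in J_{\ell,\Lambda}$, with components $F_\gamma$ as in \eqref{eq:thetadec}, define
\[
\theta^*(\ff)=c_0^{-1}\sum_\gamma\theta\big(F_\gamma,1_{\gamma+(L\otimes\ZZ)^2}\big).
\]
By Lemma~\ref{lem:wtone}, our assumption for $\ell=1$ is no restriction here.

\begin{corollary}\label{cor:formula}
The form $\theta^*(\ff)$ has level one and satisfies \eqref{eq:maass}. In particular, it lies in $\mathcal M_\ell(L)$.
\end{corollary}
\begin{proof}
The test functions are fixed by $K_f$. Since $L$ differs from $\Lambda$ by hyperbolic planes, the sum over $\gamma$ of the integrands in \eqref{eq:FC} is right $H(\ZZ)$-invariant. The integral is therefore a sum over $h=\bfm(r^{-1})$, where $r$ runs over rational matrices of positive determinant modulo $\SL(2,\Z)$ on the left. The measure contributes $\det(r)^{-3}$, and the Weil representation contributes $\det(r)^{n/2+1}$. Also $c_{S(\lambda)}(F_\gamma,h)=\det(r)^kc_{S(\lambda r^{-1})}(F_\gamma)$. Here we lift $h$ so that the Weil factor is trivial at infinity, and hence also on $\A_f$. The transformed test function imposes $r\in M_2(\Z)$ and $\lambda r^{-1}\in\gamma+L_0^2$. This gives \eqref{eq:maass}. If $\lambda$ is strongly primitive, only $r=1$ occurs.
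\end{proof}

\subsection{Cuspidality}

\begin{proposition}\label{prop:cusp}
If $\ell\geq2$ and $F$ is cuspidal, then $\theta(F,\Phi)$ is cuspidal.
\end{proposition}
\begin{proof}
The argument is a form of Rallis's tower property \cite{Ra}. First, every theta lift of $F$ to the space $V'$, of signature $(3,n+1)$, vanishes. By density it suffices to treat archimedean data in $\mathcal P(V'(\R))$. The lift kills the images of the lowering operators, and all $\GL(2)$-types other than $\det^\ell$. By (F3), (F5) and induction on the degree in $z$, every polynomial is congruent modulo these images to one that is pluriharmonic in $z$. By (F2), the type $\det^\ell$ occurs among such polynomials only if there is a pluriharmonic type $(m_1,m_2)$ with $m_2\geq\ell$. This is excluded by (F5).

Next, we claim that the Fourier coefficient of $\theta(F,\Phi)$ along $N_Q$ attached to $y_1\in V'$ vanishes if $q(y_1)=0$. Take the partial Fourier transform in the coordinates along $e_1$ only. The kernel becomes a sum over $w\in\Q^4$ and $y\in V'^2$. The terms with $w=0$ give a theta lift to $V'$, which is zero. The other $w$ form the orbit of $w'=(0,0,1,0)$, and $N_Q$ acts on the term $(w';y)$ by the character attached to the first entry of $y$. The subgroup $\bn(\diag(t,0))$ is central in the stabilizer of $w'$, and acts on the terms with first entry $y_1$ by $\psi(-tq(y_1))=1$. After unfolding we therefore meet the inner integral $\int_{\Q\backslash\A}F(\bn(\diag(t,0))h)\,dt$. It vanishes, because $F_T=0$ unless $T>0$.

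Finally, let $U\ni e_1$ be an isotropic subspace. The unipotent radical of its stabilizer contains $\exp(e_1\wedge(U^\perp\cap V'))$. The characters of $N_Q$ trivial on this group are attached to the vectors of $U\cap V'$, which are isotropic. So all constant terms of $\theta(F,\Phi)$ vanish.
\end{proof}

\section{The Fourier-Jacobi coefficient}\label{sec:FJ}

Let $\varphi$ be a quaternionic modular form of weight $\ell$ and any level. For $C\in M_2(\Q)$, $\mu\in\Lambda(\Q)^2$ and $g\in G(\A_f)$, put
\[
b_\varphi(C,\mu;g)=\int_{\A_f}a_{\lambda(C,\mu)}(\varphi,\bz(s)g)\,ds .
\]
By \eqref{eq:shear}, this depends on $C$ only through its symmetric part. If $u(t)=\exp(t\,e_1\wedge f_2^*)$ and $\lambda=\lambda(C,\mu)$, then
\begin{equation}\label{eq:exchange}
a_\lambda(\varphi,\bz(s)u(t)g)=\psi(t(C_{21}+s))\,a_\lambda(\varphi,\bz(s)g).
\end{equation}
Taking $t$ in a small open subgroup of $\A_f$, we see that the integrand has compact support.

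\begin{lemma}\label{lem:exchange}
Suppose that $\varphi$ is fixed by $K^\Sigma$, that $g\in G(\Q_\Sigma)$, and that $a_{\lambda(C,\mu)}(\varphi,g)\neq0$. Then $b_\varphi(C,\mu;ug)\neq0$ for some $u\in N_P(\Q_\Sigma)$.
\end{lemma}
\begin{proof}
Let $p\notin\Sigma$. By \eqref{eq:exchange}, we have $C_{21}\in\Z_p$, and the integrand is supported on $s_p\in\Z_p$. It does not depend on $s_p\in\Z_p$. So, up to a phase, $t\mapsto b_\varphi(C,\mu;u(t)g)$ is the Fourier transform of a nonzero function on $\Q_\Sigma$.
\end{proof}

\begin{proposition}\label{prop:FJ}
For $g_f\in G(\A_f)$, the numbers $b_\varphi(C,\mu;g_f)$, with $C$ symmetric, are the Fourier coefficients of a Jacobi form $\ff$ of weight $\ell$ and index $\Lambda$. There is a constant $c\neq0$ such that
\begin{equation}\label{eq:FJ}
\varphi_{B_0}(g_fg)=c\,\tilde\ff(g)\,(\sx-\sy)^{2\ell}\qquad(g\in J(\R)).
\end{equation}
If $\varphi$ is cuspidal, so is $\ff$. If $\ff=0$, then $\varphi_{B_0}$ vanishes on $g_fG(\R)^0$.
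\end{proposition}
\begin{proof}
The group $\bz(\Q)$ acts freely on standard pairs, and those with $C$ symmetric represent the orbits. So \eqref{eq:phiB} unfolds to
\[
\varphi_{B_0}(g_fg)=\sum_{C=C^t,\ \mu}b_\varphi(C,\mu;g_f)\int_\R\WW_{\lambda(C,\mu)}(\bz(s)g)\,ds\qquad(g\in G(\R)^0),
\]
where the sum is restricted to $T=C+S(\mu)\geq0$. This proves the last assertion.

Let $\lambda=\lambda(C,\mu)$, and take $g$ as in \eqref{eq:coords}, with $z=\kappa=1$. The element $u_e(\nu')\bn(b)$ lies in $N_P$, and it commutes with $\bz(s)$ modulo $\ker\varepsilon_\lambda$. It contributes the factor $e^{2\pi i(\tr(Cb)+(\mu,\nu'))}$, where $(\mu,\nu')=\sum_j(\mu_j,\nu'_j)$.

Write $\bz(s)u_f(\nu)\bfm(a)=(a,h)\in M_P(\R)^0$. Then
\[
h^{-1}\lambda a=\lambda\big(a^t(C_1-s\epsilon)a,\ (\mu+\nu)a\big),
\]
where $C_1$ is independent of $s$ and has symmetric part $T-S(\mu+\nu)\geq0$. By \eqref{eq:beta},
\[
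-\beta(h^{-1}\lambda a)=2+\tr\big((T-S(\mu+\nu))Y\big)-2i\det(a)(s-s_0)
\]
for some real $s_0$. Lemma~\ref{lem:line} now shows that $\int_\R\WW_\lambda(\bz(s)g)\,ds$ is a nonzero constant, depending only on $\ell$, times
\[
e^{2\pi i(\tr(Cb)+(\mu,\nu'))}\det(a)^\ell\,e^{-2\pi\tr((T-S(\mu+\nu))Y)}\,(\sx-\sy)^{2\ell}.
\]
With $Z=b+iY$ and $\zeta=\nu'-i\nu Y$, the scalar factor is $\det(a)^\ell e^{2\pi\tr(S(\nu)Y)}e^{2\pi i(\tr(CZ)+(\mu,\zeta))}$. The series $\ff$ is thus the Fourier series of a smooth function, and its terms are holomorphic. So $\ff$ is holomorphic.

By \eqref{eq:xy}, $(\sx-\sy)^2=-\frac i2(\hat e_1-i\hat f_1)\wedge(\hat e_2-i\hat f_2)$. An element $\kappa\in\mathrm U(2)\subseteq K^0$ multiplies this vector by $j(\kappa,i)$. Hence \eqref{eq:FJ} holds on all of $J(\R)$. Since $\varphi_{B_0}$ is left $J(\Q)$-invariant, $\ff$ is a Jacobi form. Its translates by $J(\Q)$ arise by changing $g_f$. If $\varphi$ is cuspidal, they all have coefficients supported on $T>0$, so $\ff$ is cuspidal.
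\end{proof}

We write $\FJ_\varphi$ for the Jacobi form attached to $g_f=1$.

\begin{proof}[Proof of Theorem~\ref{thm:FJ}]
If $\varphi$ has level one, so does $\FJ_\varphi$, by \eqref{eq:FJ}. Moreover, $b_\varphi(C,\mu;1)=\sum_{s\in\Q/\Z}a_\varphi(\lambda(C-s\epsilon,\mu))$. A term can be nonzero only if $\mu\in(\Lambda^\vee)^2$ and $C-s\epsilon$ is integral. There is one such $s$ if $C$ is half-integral, and none otherwise.
\end{proof}

\begin{proposition}\label{prop:onto}
Every Jacobi cusp form of weight $\ell$, index $\Lambda$ and any level is $\FJ_\varphi$ for some $\varphi\in\SK_\ell(V)$.
\end{proposition}
\begin{proof}
Let $F\in\mathcal H_k$ be cuspidal, and let $\Phi_\Lambda\in\mathcal S(\Lambda(\A_f)^2)$. By \eqref{eq:thetadec}, it suffices to find $\Phi$ such that $b_{\theta(F,\Phi)}(C,\mu;1)$ is a fixed nonzero multiple of $c_T(F)\Phi_\Lambda(\mu)$, where $C$ is symmetric and $T=C+S(\mu)\geq0$. Take a second partial Fourier transform:
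\[
\Phi^\sharp\left(\mm cd{c'}{d'};\mu\right)=\int_{M_2(\A_f)}\widehat\Phi(c,d;f\alpha+\mu-f^*c')\,\psi(\tr(\alpha^td'))\,d\alpha .
\]
As in \eqref{eq:mixed}, $(\omega(h)\Phi)^\sharp(w;\cdot)=\omega_{\Lambda}(h)\Phi^\sharp(wh;\cdot)$. Put $w_1=\mm0{1_2}{-1_2}0$. By Fourier inversion, and up to a positive constant,
\[
\int_{\A_f}\widehat\Phi(w_0;\lambda(C-s\epsilon,\mu))\,ds=\int_{N(\A_f)}\psi(\tr(Tb))\,(\omega(\bn(b))\Phi)^\sharp(w_1;\mu)\,db .
\]
Apply this to $\omega(h)\Phi$ in \eqref{eq:FC}; the integrand there has compact support in $(h,s)$. We find that $b_{\theta(F,\Phi)}(C,\mu;1)$ is a fixed nonzero multiple of
\[
\int_{H(\A_f)}c_T(F,h)\,\big(\omega_\Lambda(h)\Phi^\sharp(w_1h;\cdot)\big)(\mu)\,dh .
\]
Choose $M$ such that the principal congruence subgroup of level $M$ in $H(\ZZ)$ fixes $F\otimes\Phi_\Lambda$. Then $\Phi^\sharp=1_{w_1+M\cdot M_4(\ZZ)}\otimes\Phi_\Lambda$ has the required property.
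\end{proof}

\section{Primitive Fourier coefficients}\label{sec:prim}

In this section, $\Sigma$ is a finite set of primes, possibly empty, and $\OO=\Z[1/p:p\in\Sigma]$. We fix a nonzero quaternionic modular form $\varphi$ of weight $\ell\geq1$ that is invariant under $K^\Sigma$. Put
\[
\GG=\SO(V_0)(\Q_\Sigma)\,R(\Q_\Sigma)\,K^\Sigma\,G(\R)^0 .
\]
The group $\GL(2)N_P$ is normal in $P$ and lies in $R$. Hence $\GG$ is stable under left multiplication by $P(\Q_\Sigma)K^\Sigma G(\R)^0$. We compute integrals over $\Q\backslash\A$ on $\ZZ\times[0,1)$, so that the points at which $\varphi$ is evaluated stay in $\GG$.

Call $\lambda$ \emph{visible} if $\varphi_\lambda$ does not vanish identically on $\GG$. Visible pairs lie in $(L_0^\vee\otimes\OO)^2$. They are permuted by $\SL(2,\Z)$ and by $\Gamma_0=\SO(V_0)(\Q)\cap K_f\SO(V_0)(\R)^0$.

Put $m(\lambda)=(T_2,f_2)$ and $m^*(\lambda)=(T_2,f_2^*)$. Call $\lambda$ \emph{reduced} if both numbers are nonzero and
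\[
T_1=d\,(f_1^*+\mu+af_1)\qquad\text{with }d=d(\lambda)\in\Q^\times,\ \mu\in\Lambda^\vee,\ a\in\Z .
\]
Then $T_1$ lies in $V_1=\Q f_1\oplus\Lambda(\Q)\oplus\Q f_1^*$, and $\lambda$ is independent.

\begin{proposition}\label{prop:prim}
There is a visible reduced pair $\lambda$ with $d(\lambda)\in\OO^\times$ and the following property. If a prime $p\notin\Sigma$ divides $m(\lambda)$, then it does not divide $m^*(\lambda)$, and, if $q(T_1)\neq0$, it does not divide the numerator of $q(T_1)$.
\end{proposition}

The proof needs four lemmas. Call $\lambda$ \emph{admissible} if it is independent and, in case $n=2$, $S(\lambda)\neq0$. The first lemma is akin to the non-existence of singular cusp forms \cite{Li}, with the $K^0$-type taking the place of cuspidality.

\begin{lemma}\label{lem:nonsing}
Some admissible pair is visible.
\end{lemma}
\begin{proof}
Suppose not. We first show that $\varphi_B$ vanishes on $\GL(4,\ZZ)G(\R)^0$ for every non-degenerate $B$. Acting by $\SL(4,\Z)$, we may assume $B(e_1,e_2)=B(f_1,f_2)=0$. The pairs in \eqref{eq:phiB} then have $A(\lambda)$ equal to a fixed invertible matrix $A$, so they are independent. This settles the case $n\geq3$.

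If $n=2$, only pairs with $S(\lambda)=0$ can contribute. By \eqref{eq:shear}, they form the $\bz(\Q)$-orbit of $f^*A$. So for $g_f\in\GL(4,\ZZ)$, the function $\phi(g)=\varphi_B(g_fg)$ on $G(\R)^0$ is zero or a multiple of $\int_\R\WW_{f^*A}(\bz(s)g)\,ds$. The element $\bfm(t1_2)$, for $t>0$, lies in $\Sp(B)$, and \eqref{eq:W} gives $\phi(\bfm(t1_2)g)=t^{2\ell}\phi(g)$. Suppose $\phi\neq0$, and consider the elements of $\Sp(B)(\R)$ that act on $\phi$ by a scalar under left translation. They form a closed subgroup of positive dimension containing a congruence subgroup. By Borel density its Lie algebra is an ideal, so it is all of $\Sp(B)(\R)$. This group has no nontrivial characters, a contradiction.

Now define the $G$-equivariant map $\Pf\colon\wedge^4V(\R)\to U(\mathfrak g)$ that sends $x_1\wedge\dots\wedge x_4$ to the symmetrization of
\[
(x_1\wedge x_2)(x_3\wedge x_4)-(x_1\wedge x_3)(x_2\wedge x_4)+(x_1\wedge x_4)(x_2\wedge x_3).
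\]
Left differentiation by $\Pf(\wedge^4X)$ multiplies $\varphi_B$ by a constant times the Pfaffian of $B$. It therefore annihilates $\phi(g)=\varphi(g_fg)$ on $G(\R)^0$, for each $g_f\in\GL(4,\ZZ)$. The elements of $\wedge^4V(\R)$ that annihilate $\phi$ in this way form a subspace stable under a congruence subgroup. By Borel density it is a $G$-submodule. Its elements then also annihilate $\phi$ under right differentiation.

If $n\geq3$, the module $\wedge^4V(\R)$ is irreducible. If $n=2$, it is the sum of the two eigenspaces of the Hodge star, which are irreducible and inequivalent. In either case, a nonzero submodule contains an element $\xi^++\xi^-$ with $\xi^\pm\in\wedge^4V^\pm$ and $\xi^+\neq0$. The element $\Pf(\xi^-)$ kills $\mathbf V_\ell$. The element $\Pf(\xi^+)$ is a nonzero multiple of the difference of the Casimir elements of the two factors of $\mathfrak{so}(V^+)$. As $\ell\geq1$, it acts on $\mathbf V_\ell$ by a nonzero scalar. So $\phi=0$, and Lemma~\ref{lem:dense} gives the contradiction $\varphi=0$.
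\end{proof}

\begin{lemma}\label{lem:reduce}
Let $\lambda$ be admissible, and suppose that $T_1/d$ is primitive in $L_0^\vee$. Then $\lambda$ is $\Gamma_0$-equivalent to a reduced pair $\lambda'$ with $d(\lambda')=d$.
\end{lemma}
\begin{proof}
The lattice $L_0$ contains two orthogonal hyperbolic planes. By Eichler's criterion \cite[Proposition 3.3]{GHS}, primitive vectors of $L_0^\vee$ with the same norm and the same class modulo $L_0$ are $\Gamma_0$-equivalent. So we may assume that $T_1$ has the required form.

Write $T_2=t+m^*f_2+mf_2^*$ with $t\in V_1$, and let $V_2=V_1\cap T_1^\perp$. For $v\in V_2\cap L$, the element $\exp(f_2\wedge v)$ of $\Gamma_0$ fixes $T_1$ and $m$, and adds $(v,t)-mq(v)$ to $m^*$. Suppose that $m^*=0$ and that this polynomial in $v$ vanishes identically. Then $t\in\Q T_1$, so $m\neq0$ by independence, and $V_2$ is totally isotropic. But $V_2$ has dimension $n-1$ and $V_1$ has signature $(1,n-1)$. Hence $n=2$, $q(T_1)=0$ and $S(\lambda)=0$, contrary to admissibility. So we can arrange $m^*\neq0$. In the same way, the elements $\exp(f_2^*\wedge v)$ make $m\neq0$ without changing $m^*$.
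\end{proof}

The next lemma is a version of a lemma of Atkin and Lehner \cite{AL}.

\begin{lemma}\label{lem:AL}
Let $M$ and $N$ be coprime positive integers. Let $\xi$ be a smooth function on $\Gamma(M)\backslash\SL(2,\R)$, with Fourier components $\xi_m$, $m\in M^{-1}\Z$, along the group of matrices $u(t)=\mm1t01$. If $\xi_m=0$ for all nonzero $m$ prime to $N$, then $\xi_m=0$ for all $m\neq0$.
\end{lemma}
\begin{proof}
We may take $N$ squarefree, and we induct on its number of prime factors. Write $N=pN'$, and let $\xi'$ be the sum of the $\xi_m$ with $m$ prime to $N'$. It is a linear combination of left translates of $\xi$ by elements of $u((M/N')\Z)$, so it is invariant under $\Gamma(MN'^2)$. By hypothesis it is also invariant under $u(M/p)$. Viewed on $\SL(2,\Q)\backslash\SL(2,\A)$, it is therefore right invariant under $\SL(2,\Z_p)$ and $u(p^{-1}\Z_p)$. These generate $\SL(2,\Q_p)$, so $\xi'$ is constant by strong approximation. Thus the hypothesis holds with $N'$ in place of $N$.
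\end{proof}

\begin{lemma}\label{lem:move}
Let $\lambda=[T_1,T_2]$ be visible and reduced, and let $N\geq1$ have no prime factor in $\Sigma$. Then there is a visible pair $\lambda'=[T_1+cf_2^*,T_2']$, with $c\in\Q$, such that $m^*(\lambda')=m^*(\lambda)$ and $m(\lambda')$ is nonzero and prime to $N$. If $d(\lambda)\in\OO^\times$, one can take $c=0$.
\end{lemma}
\begin{proof}
Consider the subgroup $\SL(2)\subseteq G$ with root vectors $e_2\wedge f_2$ and $e_2^*\wedge f_2^*$. It fixes $e_1$ and $V_1$ pointwise, preserves $\Span\{e_2,f_2^*\}$, and commutes with $U_2=\exp(\Q\,e_2\wedge f_2^*)$. Put
\[
U_1=\exp\big(e_1\wedge(V_1\oplus\Q e_2\oplus\Q f_2^*)\big).
\]
Then $\SL(2)$ normalizes the abelian group $U_1U_2\subseteq N_P$ and fixes the restriction of $\varepsilon_\lambda$ to it. So the corresponding Fourier coefficient $\xi$ of $\varphi$ is left $\SL(2,\Q)$-invariant. It is the sum of the $\varphi_{\lambda'}$ over all $\lambda'=[T_1+cf_2^*,T_2']$ with $m^*(\lambda')=m^*(\lambda)$. Its component $\xi_m$ along $\exp(t\,e_2\wedge f_2)$ is the part of the sum with $m(\lambda')=m$.

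Since $\lambda$ is visible, $\xi_{m(\lambda)}(g)\neq0$ for some $g\in\GG$. The function $h\mapsto\xi(hg)$ on $\SL(2,\R)$ has a level divisible only by primes in $\Sigma$. Lemma~\ref{lem:AL} gives the first assertion.

Now suppose $d=d(\lambda)\in\OO^\times$. Replace $U_1$ by $N_Q$, with the character attached to $T_1$. The resulting coefficient $\xi$ is again left $\SL(2,\Q)$-invariant. Put $\bz'(s)=\exp(s\,e_1\wedge e_2^*)\in M_P$, so that $N_Q$ is the product of $N_Q\cap N_P$ and the image of $\bz'$. Let $\rho_m$ be the sum of the $\varphi_{\lambda'}$ over all $\lambda'=[T_1,T_2']$ with $m(\lambda')=m$ and $m^*(\lambda')=m^*(\lambda)$. The commutators of $\bz'(s)$ with $\exp(t\,e_2\wedge f_2)$ and with $U_2$ lie in $\exp(e_1\wedge\Span\{f_2,f_2^*\})$, where the character is trivial. Hence
\[
\xi_m(g)=\int_{\Q\backslash\A}\rho_m(\bz'(s)g)\,ds .
\]
For $\sigma\in\OO$, the element $\gamma_\sigma=\exp(\sigma d^{-1}e_2\wedge f_1)\in N_P(\Q)$ preserves $\GG$. Since $\gamma_\sigma^{-1}\bz'(s)\gamma_\sigma=\exp(s\sigma d^{-1}e_1\wedge f_1)\bz'(s)$, we get
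\[
\xi_m(\gamma_\sigma g)=\int_{\Q\backslash\A}\psi(\sigma s)\,\rho_m(\bz'(s)g)\,ds .
\]
For $g\in\GG$, the function $s\mapsto\rho_m(\bz'(s)g)$ is invariant under $\Z_p$ for $p\notin\Sigma$. So all its frequencies lie in $\OO$. As $\rho_{m(\lambda)}$ does not vanish on $\GG$, neither does $\xi_{m(\lambda)}$. By Lemma~\ref{lem:AL}, there is a nonzero $m$ prime to $N$ such that $\xi_m$, and hence $\rho_m$, does not vanish on $\GG$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prim}]
Lemma~\ref{lem:nonsing} gives a visible admissible pair $\lambda$. If $n=2$, we use $\SL(2,\Z)$ to arrange $q(T_1)\neq0$. By Lemma~\ref{lem:reduce} we may take $\lambda$ reduced. Apply Lemma~\ref{lem:move}, with $N$ the part of $d(\lambda)$ prime to $\Sigma$.

The resulting visible pair $\lambda'=[T_1',T_2']$ is independent, since $T_1'\neq0$ and $(T_1',f_2^*)=0\neq(T_2',f_2^*)$. It is admissible, since $q(T_1')=q(T_1)$. The numbers $(T_1',f_1)$ and $(T_2',f_2)$ are coprime in $\OO$. By the elementary divisor theorem, an element of $\SL(2,\Z)$ therefore makes the first entry of $\lambda'$ a unit of $\OO$ times a primitive vector of $L_0^\vee$.

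Lemma~\ref{lem:reduce} now gives a visible reduced pair with $d\in\OO^\times$. Apply the second assertion of Lemma~\ref{lem:move} to it. Take for $N$ the product of the primes outside $\Sigma$ that divide $m^*$ or, if $q(T_1)\neq0$, the numerator of $q(T_1)$.
\end{proof}

\begin{corollary}\label{cor:prim}
A quaternionic modular form of weight $\ell\geq1$ and level one is zero if its coefficients vanish at all strongly primitive pairs.
\end{corollary}
\begin{proof}
Otherwise, apply Proposition~\ref{prop:prim} with $\Sigma=\emptyset$. Then $a_\varphi(\lambda)\neq0$. Pairing $\lambda$ with $f_1,f_2,f_2^*$ gives the vectors $(\pm1,*)$, $(0,m)$ and $(0,m^*)$, which generate $\Z^2$. So $\lambda$ is strongly primitive.
\end{proof}

\section{The quaternionic Maass Spezialschar}\label{sec:MS}

\subsection{Level one}

\begin{proof}[Proof of Theorem~\ref{thm:levelone}]
By Corollary~\ref{cor:formula}, $\theta^*$ maps $J_{\ell,\Lambda}$ to $\mathcal M_\ell(L)$. Standard pairs in $(L_0^\vee)^2$ are strongly primitive, so \eqref{eq:maass} gives $\FJ_{\theta^*(\ff)}=\ff$.

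Suppose that $\varphi\in\mathcal M_\ell(L)$ and $\FJ_\varphi=0$. Let $\lambda=f^*A+\mu+fC\succeq0$ be strongly primitive. The standard pair $\lambda'=\lambda(A^tC,\mu)$ has $S(\lambda')=S(\lambda)$ and $\lambda'\equiv\lambda\bmod L_0^2$. Also $\lambda'\succeq0$, by Lemma~\ref{lem:pos}. Hence $a_\varphi(\lambda)=a_\varphi(\lambda')=0$, and $\varphi=0$ by Corollary~\ref{cor:prim}. Thus the two maps are mutually inverse.

The statement on cusp forms follows from Theorem~\ref{thm:FJ} and Proposition~\ref{prop:cusp} if $\ell\geq2$. For $\ell=1$, both spaces are zero by Lemma~\ref{lem:wtone}.
\end{proof}

\subsection{Arbitrary level}
In higher level, a form need not be determined by its Fourier-Jacobi coefficient. We show that it is determined after applying a suitable projection.

For a compact open set $\Omega$ of alternating forms on $X(\Q_\Sigma)$, let $\alpha_\Omega\in C_c^\infty(Z_X(\Q_\Sigma))$ be the function with $\int\alpha_\Omega(z)\chi_B(z)\,dz=1_\Omega(B)$ for all $B$. Define
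\[
E_\Omega\varphi(g)=\int_{Z_X(\Q_\Sigma)}\alpha_\Omega(z)\varphi(gz)\,dz .
\]
This is a finite linear combination of $G(\Q_\Sigma)$-translates of $\varphi$. For $r\in R(\Q_\Sigma)$, let $B_0^r(x,x')=B_0(rx,rx')$. Since $R$ normalizes $Z_X$,
\begin{equation}\label{eq:E}
(E_\Omega\varphi)_{B_0}(rg_\infty)=1_\Omega(B_0^r)\,\varphi_{B_0}(rg_\infty).
\end{equation}

\begin{proposition}\label{prop:local}
Let $\delta\in\MS_\ell(V)+\SK_\ell(V)$, and suppose that $\FJ_\delta=0$. Then $E_\Omega\delta=0$ for some $\Sigma$ and some $\Omega$ containing $B_0$.
\end{proposition}
\begin{proof}
Choose $\Sigma$ containing $2$ and the primes dividing $\#(\Lambda^\vee/\Lambda)$, such that $K^\Sigma$ fixes $\delta$. Let $U\subseteq\GL(X)(\Q_\Sigma)$ be a compact open subgroup fixing $\delta$. Put $\Omega=\{B_0^u:u\in U\}$ and $\varphi=E_\Omega\delta$. By Theorem~\ref{thm:expansion} and Proposition~\ref{prop:FC}, $\varphi$ satisfies \eqref{eq:special}, and its coefficients vanish at independent pairs $\lambda$ unless $\lambda\succ0$.

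By Proposition~\ref{prop:FJ}, $\delta_{B_0}$ vanishes on $G(\R)^0$. By strong approximation for $J$, it vanishes on $J(\A_f)G(\R)^0$. If $r\in R(\Q_\Sigma)$ and $B_0^r\in\Omega$, then $r\in J(\Q_\Sigma)U$. So \eqref{eq:E} shows that $\varphi_{B_0}$ vanishes on $R(\Q_\Sigma)G(\R)^0$. Proposition~\ref{prop:FJ} and Lemma~\ref{lem:exchange} now give
\begin{equation}\label{eq:stdvanish}
a_{\lambda'}(\varphi,r)=0\qquad\text{for all standard }\lambda'\text{ and all }r\in R(\Q_\Sigma).
\end{equation}

Suppose $\varphi\neq0$, and take $\lambda$ as in Proposition~\ref{prop:prim}. Then $a_\lambda(\varphi,h_0r)\neq0$ for some $h_0\in\SO(V_0)(\Q_\Sigma)$ and $r\in R(\Q_\Sigma)$. In particular $\lambda\succ0$, and so $q(T_1)\neq0$. Put $\lambda'=\lambda(S(\lambda),0)\succ0$. We carry $\lambda$ to $\lambda'$ at each prime.

Let $R_0=R\cap\SO(V_0)$. Over $\Q_p$, or over $\Z_p$ when $p\notin\Sigma$, consider any pair $\lambda''$ with $S(\lambda'')=S(\lambda)$ and $A(\lambda'')$ invertible. It is $R_0$-equivalent to $\lambda'$. Indeed, an element of $\GL(\Span\{f_1,f_2\})$ makes $A=1$, an element $u_f(\mu)$ then removes $\mu$, and an element $\bz(s)$ makes $C$ symmetric.

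Let $p\notin\Sigma$. We have $\det A(\lambda)=d(\lambda)m(\lambda)$, which is a unit unless $p\mid m(\lambda)$. If $p\mid m(\lambda)$, then $m^*(\lambda)$ and $q(T_1)$ are units. In that case, compose the reflection in $T_1$ with the interchange of $f_2$ and $f_2^*$. This element of $\SO(L_0\otimes\Z_p)$ changes $\det A$ into the unit $-d(\lambda)m^*(\lambda)$. In both cases, $h_p\lambda=\lambda'$ for some $h_p\in\SO(L_0\otimes\Z_p)\subseteq K_p$.

At the primes in $\Sigma$, the condition $\det A(h_0^{-1}\lambda)\neq0$ defines a nonempty Zariski open subset of $\SO(V_0)$. Its $\Q_p$-points are dense in $\SO(V_0)(\Q_p)$. As $a_\lambda(\varphi,h_0r)$ is locally constant in $h_0$, we may assume that the condition holds at every $p\in\Sigma$. Then $r_0h_0^{-1}\lambda=\lambda'$ for some $r_0\in R_0(\Q_\Sigma)$.

The element $h=r_0h_0^{-1}\prod_{p\notin\Sigma}h_p$ of $\SO(V_0)(\A_f)$ carries $\lambda$ to $\lambda'$. By Lemma~\ref{lem:pos}(2) and \eqref{eq:stdvanish},
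\[
a_\lambda(\varphi,h_0r)=a_{\lambda'}(\varphi,hh_0r)=a_{\lambda'}(\varphi,r_0r)=0 .
\]
This contradiction shows that $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Proposition~\ref{prop:FC}, the cuspidal elements of $\SK_\ell(V)$ lie in $\MS_\ell(V)$. By Proposition~\ref{prop:cusp}, all its elements are cuspidal if $\ell\geq2$. It remains to prove $\MS_\ell(V)\subseteq\SK_\ell(V)$.

Both spaces are stable under $G(\A_f)$. The first consists of cusp forms, so it is a direct sum of irreducible $G(\A_f)$-modules. It is therefore enough to show that each irreducible $\pi\subseteq\MS_\ell(V)$ has nonzero intersection with $\SK_\ell(V)$.

By Lemma~\ref{lem:nonsing} and cuspidality, a nonzero element of $\pi$ has a nonzero coefficient at some $\lambda\succ0$. By Lemma~\ref{lem:pos}(2), we may take $\lambda$ standard. Lemma~\ref{lem:exchange}, applied with $\Sigma$ large, then gives a translate $\varphi\in\pi$ with $\FJ_\varphi\neq0$. By Propositions~\ref{prop:FJ} and~\ref{prop:onto}, there is $\varphi'\in\SK_\ell(V)$ with $\FJ_{\varphi'}=\FJ_\varphi$. Proposition~\ref{prop:local}, applied to $\varphi-\varphi'$, gives
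\[
E_\Omega\varphi=E_\Omega\varphi'\in\pi\cap\SK_\ell(V).
\]
Since $B_0\in\Omega$, \eqref{eq:E} shows that $E_\Omega\varphi$ has the same Fourier-Jacobi coefficient as $\varphi$. Hence it is nonzero.
\end{proof}

\appendix
\section{Two Bessel integrals}\label{sec:bessel}

The first integral is evaluated in \cite[\S7.2]{JMNPR} by another method.

\begin{lemma}\label{lem:line}
For $\rho>0$ and $v\in\Z$, one has $\int_\R\KK_v(\rho+it)\,dt=\pi e^{-\rho}$.
\end{lemma}
\begin{proof}
Shift the contour in $K_v(x)=\frac12\int_\R e^{-x\cosh u+vu}\,du$ by $-i\arg(\rho+it)$, with $x=|\rho+it|$. This gives
\[
\KK_v(\rho+it)=\frac12\int_\R e^{-\rho\cosh u+it\sinh u+vu}\,du .
\]
In the variable $\sinh u$, the right side is the Fourier transform of a Schwartz function whose value at $0$ is $\frac12e^{-\rho}$. Now apply Fourier inversion.
\end{proof}

For $\ell=0$, the second integral is one of Herz's Bessel functions of matrix argument \cite{He}.

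\begin{lemma}\label{lem:herz}
Let $M\in M_2(\R)$ with $\det M>0$, and put $z=\bar\eta^tM$ and $\beta=-z\eta$. For every integer $\ell\geq0$,
\[
\int_{Y>0}(zY\eta)^\ell\exp\big(-\pi zY\bar z^t-\pi\tr Y^{-1}\big)\frac{dY_{11}\,dY_{12}\,dY_{22}}{\det(Y)^2}=2(-2)^\ell\KK_\ell(2\pi\beta).
\]
\end{lemma}
\begin{proof}
First let $\ell=0$. We have $zY\bar z^t=\tr(M^tMY)$. Conjugating $Y$ by a rotation, we may replace $M^tM$ by $\diag(s_1^2,s_2^2)$, where $s_1,s_2$ are the singular values of $M$. By \eqref{eq:beta}, $s_1+s_2=|\beta|$. Write $Y=\mm{y_1+y_2t^2}{y_2t}{y_2t}{y_2}$ and integrate over $t$. The integral becomes
\[
\int_0^\infty\!\!\int_0^\infty\frac{\exp\big(-\pi(y_1^{-1}+s_1^2y_1+y_2^{-1}+s_2^2y_2)\big)}{(y_1^{-1}+s_1^2y_2)^{1/2}}\,\frac{dy_1\,dy_2}{y_1^2\,y_2}.
\]
Substitute $y_1^{-1}=\sigma^2y_2$, and integrate over $y_2$ using $\int_0^\infty y^{-1/2}e^{-\pi(Ay+B/y)}\,dy=A^{-1/2}e^{-2\pi\sqrt{AB}}$. The result is
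\[
2\int_0^\infty\frac{e^{-2\pi\varrho}}{\varrho}\,d\sigma,\qquad\varrho^2=\frac{(\sigma^2+s_1^2)(\sigma^2+s_2^2)}{\sigma^2}=|\beta|^2+\Big(\sigma-\frac{s_1s_2}{\sigma}\Big)^2 .
\]
Use the symmetry $\sigma\mapsto s_1s_2/\sigma$ to replace $2\,d\sigma$ by $d(\sigma-s_1s_2/\sigma)$, and put $\sigma-s_1s_2/\sigma=|\beta|\sinh u$. We obtain $\int_\R e^{-2\pi|\beta|\cosh u}\,du=2K_0(2\pi|\beta|)$.

The identity for $\ell=0$ holds for $z$ in an open subset of $\C^2$. Apply $\partial=\partial/\partial\bar z_1+i\,\partial/\partial\bar z_2$ to it repeatedly. On the left, each application multiplies the integrand by $-\pi zY\eta$. On the right, $\partial\beta=0$ and $\partial\bar\beta=-2$. The relation $(x^{-v}K_v(x))'=-x^{-v}K_{v+1}(x)$ then gives $\partial\KK_v(2\pi\beta)=2\pi\KK_{v+1}(2\pi\beta)$. The lemma follows.
\end{proof}

\end{document}
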